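\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Chains of triangles and divisible linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fleming and Diesl proved that every embedding of a certain complete graph contains a two component link whose linking number is a nonzero multiple of $2^r$. We give a short proof of their theorem, with their bound for every $r$, quoting only the Conway--Gordon--Sachs theorem on $K_6$.

The proof shows that for every positive integer $q$, every embedding of $K_{20q-14}$ contains a link whose linking number is an odd multiple of $q$.
\end{abstract}

\subjclass[2020]{57M15; 57K10, 05C10}
\keywords{Intrinsically linked graph, spatial graph, linking number, zero-sum cycle}

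\maketitle

\section{Introduction}

The theory of intrinsic linking starts from a theorem of Conway and Gordon \cite{CG} and Sachs \cite{S}: \emph{in every embedding of $K_6$ in $\mathbb{R}^3$, some two disjoint triangles have odd linking number.} Larger complete graphs force more complicated links, such as non-split links of three components \cite{FNP}, links with large linking number \cite{Fla}, and links of many components with all linking numbers large \cite{FMN}.

Our subject is divisibility of the linking number, which was first studied by Fleming and Diesl \cite{FD}. Their main result, \cite[Theorem 2.5]{FD}, involves a sequence $\beta_0,\beta_1,\ldots$ that begins $6, 10, 90, 5610$. We recall its definition in Section \ref{sec:four}.

\medskip
\noindent\textbf{Theorem \ref{thm:FD}} (Fleming--Diesl)\textbf{.} \textsl{For each $r\geq 0$, any embedding of $K_{\beta_r}$ has two disjoint cycles whose linking number is a nonzero multiple of $2^r$.}
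\medskip

The original proof first builds, by induction, a cycle $L$ that links $2^r$ long cycles, or \emph{keys}. It then merges the keys in pairs over $r$ rounds, keeping track of their lengths. For $r=1$ it relies on the theorem of Flapan, Naimi and Pommersheim \cite{FNP} that $K_{10}$ is intrinsically triple linked. Fleming \cite{Fle} extended the method to nonzero multiples of any $q$. Tuffley \cite{T1,T2} streamlined it and reduced the number of vertices to $24q^2$, the best general bound we know of. He finds $q$ keys by the row reduction argument of \cite{FMN}, enlarges them, selects some whose linking numbers sum to a multiple of $q$, and joins these along bands chosen by a further pigeonhole argument. For prime $q$ he has a shorter argument using $2q-1$ keys \cite[Theorem 1.5]{T1}.

The proof given here needs no long keys, rounds of merging or bands. It also needs no separate step to keep the linking number from vanishing, because we aim for the residue $q$ modulo $2q$. One averaging argument and one count of residues give the following.

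\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \textsl{For each $q\geq1$, any embedding of $K_{20q-14}$ has disjoint cycles $L$ and $A$ with $\lk(L,A)\equiv q \pmod{2q}$.}
\medskip

This covers Theorem \ref{thm:FD} for all $r\neq1$. For $r=1$ we prove directly the following statement, which is \cite[Proposition 2.7]{FD}. The proof uses neither triple linking nor the Sato--Levine invariant employed there.

\medskip
\noindent\textbf{Proposition \ref{prop:ten}.} \textsl{Any embedding of $K_{10}$ has two disjoint cycles whose linking number is $2$ modulo $4$.}
\medskip

The Conway--Gordon--Sachs theorem is the only result we quote, but several ideas are borrowed. The plan of first finding one cycle that links many others is from \cite{FD}. The cycles $L_S$ in Lemma \ref{lem:ring} are those of Flapan, Mellor and Naimi \cite[Lemma 1]{FMN}, and we replace their row reduction by an average. Lemma \ref{lem:grow} enlarges a set of path weights until it becomes invariant under a translation. This device comes from the study of zero-sum cycles in complete digraphs \cite{AK,MS,CGHS}. Lemma \ref{lem:color} is a mod 4 counterpart of the description of weak linking by ``stars'' due to Di, Flapan, Johnson, Thompson and Tuffley \cite{DFJTT}. Related patterns appear in \cite{FNP}, and the step in Proposition \ref{prop:ten} that combines two overlapping cycles is familiar from work on triple linking \cite{FNP,BF}.

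Although linear in $q$, the bound $20q-14$ is not sharp in general. It gives $26$ for $q=2$, and $46$ for $q=3$, where $35$ vertices suffice by \cite[Theorem 4.1]{FD} if any nonzero multiple is allowed. We do not know whether a sublinear bound holds.

\section{The basic chain construction}

We write a path or an oriented cycle by listing its vertices in order. Two cycles are \emph{oddly linked} if they are disjoint and have odd linking number. A \emph{chain} is a sequence of triangles
\[
Y_j=b_{j-1}a_jb_j, \qquad 1\leq j\leq n,
\]
where $b_0,a_1,b_1,\ldots,a_n,b_n$ are distinct vertices.

\begin{lemma}\label{lem:ring}
For each $m\geq1$, any embedding of $K_{10m-4}$ has a chain, and a cycle $L$ disjoint from it, such that $L$ is oddly linked with at least $m$ triangles of the chain.
\end{lemma}

\begin{proof}
The case $m=1$ is the Conway--Gordon--Sachs theorem, so let $m\geq2$. Put $n=2m-1$, so that there are $5n+1$ vertices, and choose one of them as $b_0$. For $j=1,\ldots,n$ in turn, apply the same theorem to $b_{j-1}$ and five unused vertices. This gives oddly linked triangles $Y_j=b_{j-1}a_jb_j$ and $X_j=x_jy_jz_j$. The $Y_j$ form a chain, and the $X_j$ are disjoint from the chain and from each other.

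For $S\subseteq\{1,\ldots,n\}$, let $L_S$ be the cycle obtained from
\[
x_1y_1z_1\,x_2y_2z_2\cdots x_ny_nz_n
\]
by skipping the vertices $y_j$ with $j\in S$. Adding $j$ to $S$ changes $\lk(L_S,Y_j)$ by the odd number $-\lk(X_j,Y_j)$. Hence each $Y_j$ is oddly linked with $L_S$ for exactly half of the sets $S$. Some $L_S$ is therefore oddly linked with at least $\lceil n/2\rceil=m$ of the $Y_j$.
\end{proof}

Now let $L$ be an oriented cycle in an embedded complete graph, and fix a base vertex $v$ off $L$. For distinct vertices $x,y$ off $L$, put $f(x,y)=\lk(L,vxy)$, read as $0$ if $v\in\{x,y\}$. Then $f(y,x)=-f(x,y)$, and every cycle $x_1\cdots x_k$ disjoint from $L$ satisfies
\begin{equation}\label{eq:add}
\lk(L,x_1\cdots x_k)=f(x_1,x_2)+\cdots+f(x_{k-1},x_k)+f(x_k,x_1),
\end{equation}
because linking number is additive and the added edges at $v$ cancel in pairs.

\begin{lemma}\label{lem:grow}
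In an embedded complete graph, let $L$ be a cycle that is disjoint from a chain and oddly linked with at least $2q-1$ of its triangles. Then some cycle $A$ with all its vertices in the chain has $\lk(L,A)\equiv q\pmod{2q}$.
\end{lemma}

\begin{proof}
Take $v=b_0$. Define the \emph{weight} of a path to be the sum of $f$ along its edges, modulo $2q$. Let $R_j\subseteq\mathbb{Z}/2q$ be the set of weights of paths from $v$ to $b_j$ in the complete graph on $b_0,a_1,b_1,\ldots,a_j,b_j$. Thus $R_0=\{0\}$, and for $j\geq1$ the edge $vb_j$ shows that $0\in R_j$.

A path from $v$ of weight $q$ has at least two edges, so by \eqref{eq:add} it closes up to the required cycle. Suppose then that no $R_j$ contains $q$.

A path counted in $R_{j-1}$ can be continued to $b_j$ either directly or through $a_j$. With $t=f(b_{j-1},b_j)$ and $\ell=\lk(L,Y_j)$, this gives
\[
R_{j-1}+t\subseteq R_j \qquad\text{and}\qquad R_{j-1}+t+\ell\subseteq R_j.
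\]
In particular $|R_j|\geq|R_{j-1}|$. If the sizes agree, both inclusions are equalities, so $R_j+\ell=R_j$. Since $0\in R_j$, we then have $q\ell\in R_j$. This is impossible for odd $\ell$, because then $q\ell\equiv q\pmod{2q}$.

So the size increases at least $2q-1$ times. The last set $R_n$ is therefore all of $\mathbb{Z}/2q$ and contains $q$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For each $q\geq1$, any embedding of $K_{20q-14}$ has disjoint cycles $L$ and $A$ with $\lk(L,A)\equiv q\pmod{2q}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:ring} with $m=2q-1$, and then Lemma \ref{lem:grow}.
\end{proof}

The same two lemmas give the many component links of \cite[Corollaries 2.6 and 4.2]{FD}, with a linear number of vertices. This is not needed for Theorem \ref{thm:FD}.

\begin{cor}
For all $q,s\geq1$, any embedding of $K_{20qs-14}$ has disjoint cycles $L,Z_1,\ldots,Z_s$ with $\lk(L,Z_i)\equiv q\pmod{2q}$ for every $i$.
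\end{cor}

\begin{proof}
Apply Lemma \ref{lem:ring} with $m=2qs-1$, and number in order the triangles that are oddly linked with $L$. Omitting those numbered $2q,4q,\ldots,2q(s-1)$ breaks the chain into $s$ disjoint chains. Apply Lemma \ref{lem:grow} to each.
\end{proof}

\section{The mod 4 construction}\label{sec:four}

To reach ten vertices when $q=2$, we describe how a cycle can link the rest of the graph while avoiding the residue $2$ modulo $4$.

\begin{lemma}\label{lem:color}
Let $L$ be a cycle in an embedded complete graph, and suppose that no cycle $A$ disjoint from $L$ has $\lk(L,A)\equiv2\pmod 4$. Then the vertices off $L$ can be colored red, blue and white so that
\begin{enumerate}
\item[(a)] a triangle off $L$ is oddly linked with $L$ exactly when it has all three colors;
\item[(b)] some color is used at most once.
\end{enumerate}
In particular, $L$ is not oddly linked with two disjoint triangles.
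\end{lemma}

\begin{proof}
We may assume there is a vertex $v$ off $L$, and we define $f$ as above. Modulo $4$, its values are $0$ and $\pm1$. Draw an arrow $x\to y$ when $f(x,y)\equiv1$; no arrow meets $v$. Color the tails of arrows red, the heads blue, and all other vertices white. No vertex gets two colors, since $x\to y\to z$ would give $\lk(L,vxyz)\equiv2$.

Every red vertex $x$ has an arrow to every blue vertex $w$. To see this, choose arrows $x\to y$ and $z\to w$, where we may assume $y\neq w$ and $z\neq x$. Then $\lk(L,vzwxy)\equiv2+f(w,x)$, so $f(w,x)\not\equiv0$. Thus an arrow joins $x$ and $w$, and it must run from red to blue.

By \eqref{eq:add}, the linking number of a cycle with $L$ is therefore congruent modulo $4$ to its number of steps from red to blue, minus its number of steps from blue to red. This proves (a). It also proves (b), since a hexagon colored red, blue, white, red, blue, white would give $2$.
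\end{proof}

\begin{prop}\label{prop:ten}
Any embedding of $K_{10}$ has two disjoint cycles whose linking number is $2$ modulo $4$.
\end{prop}

\begin{proof}
Suppose not, so that Lemma \ref{lem:color} applies to every cycle. We identify triangles with their vertex sets. Choose a triangle $X$ that is oddly linked with another triangle, and color the seven remaining vertices using $L=X$. All three colors occur, so the color classes are $\{o\}$, $P$ and $Q$, with $P,Q$ nonempty and $|P|+|Q|=6$.

Let $p\in P$. The six vertices outside $X\cup\{p\}$ split into oddly linked triangles $A$ and $B$, with $o\in A$. We claim that $Q\subseteq B$. Otherwise $A$ has a vertex $u\in Q$, and the triangle $T=pou$ is oddly linked with $X$. The triangles $T$ and $A$ share the edge $ou$, so their union contains three cycles, all disjoint from $X$ and $B$. These three cycles sum to zero modulo $2$. Hence $X$, being oddly linked with $T$, is oddly linked with exactly two of them. The same holds for $B$, which is oddly linked with $A$. One of the three cycles is then oddly linked with both $X$ and $B$, contrary to Lemma \ref{lem:color}. This proves the claim.

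Thus $|Q|\leq3$, and by symmetry $|P|\leq 3$, so both sets have three elements. For every $p\in P$ we must then have $B=Q$ and $A=\{o\}\cup(P\setminus\{p\})$. So $Q$ is oddly linked with all three triangles formed by $o$ and two vertices of $P$. In the coloring for $L=Q$, the four vertices of $\{o\}\cup P$ must have four different colors, which is impossible.
\end{proof}

The sequence of \cite{FD} is defined as follows. Put $\alpha'_1=1$, $\alpha'_{2m}=2\alpha'_{2m-1}$ and $\alpha'_{2m+1}=2\alpha'_{2m}+1$, and put $\gamma_r=\prod_{i=0}^{r-1}(2^i+1)$. Then
\[
\beta_0=6,\qquad \beta_1=10,\qquad \beta_r=\alpha'_{2^r}(\gamma_r+3)\quad\text{for } r\geq2.
\]

\begin{theorem}[Fleming--Diesl]\label{thm:FD}
For each $r\geq 0$, any embedding of $K_{\beta_r}$ has two disjoint cycles whose linking number is a nonzero multiple of $2^r$.
\end{theorem}

\begin{proof}
The case $r=0$ is the Conway--Gordon--Sachs theorem, and the case $r=1$ is Proposition \ref{prop:ten}. We have $\beta_2=10\cdot9=90$, and $\beta_{r+1}\geq2\beta_r$ for $r\geq2$. Hence $\beta_r\geq20\cdot2^r$ for all $r\geq2$, and Theorem \ref{thm:main} applies with $q=2^r$. In every case the linking number is an odd multiple of $2^r$, and so is not zero.
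\end{proof}

\end{document}
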